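\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[The missing boundary of the Blaschke diagram]{A sharp reverse quermassintegral inequality and the missing boundary of the Blaschke diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1916 Blaschke asked how small the volume $V$ of a convex body in $\R^3$ can be if its surface area $S$ and its integral mean curvature $M$ are given. We prove that $48\pi^2V+5M^3\geq24\pi MS$, with equality only for balls and with the best possible constants. This is the three-dimensional case of a sharp \emph{reverse quermassintegral inequality} that holds in every dimension and needs no assumption on curvature. We also find the tangents to the missing boundary of the Blaschke diagram at both of its endpoints. At the endpoint given by the ball we compute the second-order term, which turns out to be governed by a packing problem for discs in the plane.

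\medskip
\noindent{\it Keywords:} reverse isoperimetric inequality; quermassintegrals; Blaschke diagram; Brownian motion; disc packings.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^3$ be a convex body with volume $V$, surface area $S$ and integral mean curvature $M$, which is $2\pi$ times the mean width. Minkowski's inequalities
\begin{equation}\label{Eq:Mink}
S^2\geq3VM,\qquad M^2\geq4\pi S
\end{equation}
bound the volume from above, and together they give the isoperimetric inequality. A \emph{reverse isoperimetric problem} asks for a bound from below. Flat bodies show that the surface area alone gives no such bound, so something has to be added.

Ball \cite{Ba} allowed the body to be replaced by an affine image. Howard and Treibergs \cite{HT} bounded the curvature of the boundary instead. Following the second approach, Chernov, Drach and Tatarko \cite{CDT} considered \emph{$\lambda$-concave} bodies in $\R^{n+1}$, that is, Minkowski sums of a convex set and a ball of radius $1/\lambda$. They showed that the quermassintegrals $W_i$ of such a body satisfy
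\begin{equation}\label{Eq:CDT}
(k-j)\lambda^{-i}W_i+(i-k)\lambda^{-j}W_j+(j-i)\lambda^{-k}W_k\geq0,\qquad i<j<k,
\end{equation}
with equality for sausage bodies. The dual problem, for intersections of balls of radius $1/\lambda$, was recently solved by Drach and Tatarko \cite{DT1,DT2}.

The model for \eqref{Eq:CDT} was a family of inequalities of Bokowski and Heil \cite{BH}, in which the extra parameter is the circumradius $R$. One of them reads $3V-4RS+3R^2M\geq0$ in $\R^3$. In this paper we prove a sharp reverse inequality between three quermassintegrals that involves no radius at all.

\subsection{Further motivation.}

The problem of finding such inequalities goes back to Blaschke \cite{Bl}. He assigned to a compact convex set in $\R^3$, other than a point, the coordinates
\[
x=\frac{4\pi S}{M^2},\qquad y=\frac{48\pi^2V}{M^3},
\]
and asked for the set of all pairs $(x,y)$ that occur. This set is the \emph{Blaschke diagram}. By \eqref{Eq:Mink} it lies in the region $0\leq y\leq x^2\leq1$. The parabola $y=x^2$ is traced by the cap bodies of a ball, and planar sets fill the segment $0\leq x\leq8/\pi^2$ of the axis $y=0$. What remains is the \emph{missing boundary}, the graph of
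\[
m(x):=\inf\{y(K)\colon x(K)=x\},\qquad 8/\pi^2\leq x\leq1.
\]
It joins the disc $(8/\pi^2,0)$ to the ball $(1,1)$.

Hadwiger showed that among bodies of revolution the minimizers are balls with two opposite caps cut off, see \cite{Ha}. Bieri \cite{Bi} found that other bodies do better. Groemer \cite{Gr} proved a lower bound for the volume that is exact for the disc but not for the ball. We refer to Sangwine-Yager \cite{SY} for the history of the problem. We know of no earlier lower bound for $m$ that is tangent to the missing boundary at the ball.

\subsection{The main results.}

For a compact convex set $K\subset\R^{n+1}$ put $w_j(K):=W_{n+1-j}(K)/\omega_{n+1}$, where $\omega_{n+1}$ is the volume of the unit ball. Thus $w_j=r^j$ for a ball of radius $r$, and $2w_1$ is the mean width. The Alexandrov--Fenchel inequalities give $w_2\leq w_1^2$ and $w_1w_3\leq w_2^2$. Our first result bounds $w_3$ from the other side.

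\begin{MainTheorem}[Reverse quermassintegral inequality for all convex bodies]\label{Thm:A}
Let $n\geq2$. Every compact convex set $K\subset\R^{n+1}$ satisfies
\begin{equation}\label{Eq:Main}
\Phi(K):=(n-1)w_3-3n\,w_1w_2+(2n+1)w_1^3\geq0.
\end{equation}
Equality holds if and only if $K$ is a ball or a point. In the equivalent form
\[
1-\frac{w_3}{w_1^3}\leq\frac{3n}{n-1}\Big(1-\frac{w_2}{w_1^2}\Big),
\]
the constant $3n/(n-1)$ cannot be decreased, even for bodies arbitrarily close to a ball.
\end{MainTheorem}

In $\R^3$ we have $x=w_2/w_1^2$ and $y=w_3/w_1^3$. So \eqref{Eq:Main} says that $y\geq6x-5$, or
\[
V\geq\frac{MS}{2\pi}-\frac{5M^3}{48\pi^2}.
\]
To describe the gap between this line and the missing boundary, we introduce the constant
\begin{equation}\label{Eq:Theta}
\Theta:=\sup\ \frac1{L^2}\sum_i\pi\big(2\rho_i^4-\rho_i^6\big).
\end{equation}
The supremum is taken over all $L>0$ and all finite families of non-overlapping discs, of arbitrary radii $\rho_i$, in a square of side $L$.

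\begin{MainTheorem}[The missing boundary near the ball]\label{Thm:B}
As $x\to1$,
\[
m(x)=6x-5+c_*(1-x)^2+o\big((1-x)^2\big),\qquad c_*:=\frac{36}{5\Theta}-3.
\]
Moreover, $4.67<c_*<4.94$.
\end{MainTheorem}

The proof shows that nearly extremal bodies look, at the scale $\sqrt{1-x}$, like a ball from which the caps of a disc packing have been cut off.

\begin{MainTheorem}[The missing boundary near the disc]\label{Thm:C}
As $x\to8/\pi^2$,
\[
m(x)=\Big(\frac6{\pi-2}+o(1)\Big)\Big(x-\frac8{\pi^2}\Big).
\]
\end{MainTheorem}

The paper is organized as follows. Section~\ref{Sec:Back} collects integral formulas and facts about the heat flow. In Section~\ref{Sec:A} we prove Theorem~\ref{Thm:A} by writing $\Phi$ as the expectation of a square along a Brownian path, plus a non-negative remainder. Theorems~\ref{Thm:B} and~\ref{Thm:C} are proven in Sections~\ref{Sec:B} and~\ref{Sec:C}. Section~\ref{Sec:Rem} contains two consequences and the questions that we leave open.

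\section{General background on quermassintegrals and the heat flow}\label{Sec:Back}

Integrals with no indicated domain or measure are taken over $\Sp^n$ against the uniform probability measure, and $\|\cdot\|$ is the corresponding $L^2$-norm. We write $\nabla$ for the derivative on $\Sp^n$ and $D$ for the Euclidean one. Functions on $\Sp^n$ are extended to $\R^{n+1}$ homogeneously with degree one. If $\xi=\rho\theta$ with $\theta\in\Sp^n$, then $Df(\xi)=f\theta+\nabla f$, while $D^2f(\xi)$ vanishes on $\theta$ and equals $\rho^{-1}(\nabla^2f+fI)$ on $\theta^\perp$.

We call $K$ \emph{smooth} if its support function $h$ is smooth on $\Sp^n$. Smooth bodies are dense, and the $w_j$ are continuous. For smooth $K$ the tensor $A:=\nabla^2h+hI$ is positive semidefinite, and (see \cite[Section 5.3]{Sch})
\[
w_1=\int h,\qquad w_2=\frac1n\int h\tr A,\qquad w_3=\frac1{n(n-1)}\int h\big((\tr A)^2-|A|^2\big).
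\]
Put
\[
u:=h-w_1,\qquad\cD:=\int A(\nabla h,\nabla h)\geq0.
\]

\begin{lemma}[Integral formulas]\label{Lem:Int}
For smooth $K$,
\begin{align}
w_1^2-w_2&=\frac1n\int|\nabla u|^2-\int u^2,\label{Eq:Def}\\
\Phi(K)&=\frac3n\cD-3w_1\int u^2-3\int u|\nabla u|^2+(n-1)\int u^3.\label{Eq:Phi}
\end{align}
\end{lemma}

\begin{proof}
Since $\tr A=\Delta h+nh$, we have $w_2=\int(h^2-|\nabla h|^2/n)$, which is \eqref{Eq:Def}. The tensor $(\tr A)I-A$ is divergence-free, and its inner product with $A$ is $(\tr A)^2-|A|^2$. Integration by parts therefore gives
\[
n(n-1)w_3=\int\big((n-1)h^2-|\nabla h|^2\big)\tr A+\cD.
\]
We also have $\int h^2\Delta h=-2\int h|\nabla h|^2$ and $\int|\nabla h|^2\Delta h=2\int h|\nabla h|^2-2\cD$. Hence
\[
(n-1)w_3=(n-1)\int h^3-3\int h|\nabla h|^2+\frac3n\cD.
\]
Substituting $h=w_1+u$ and using $\int u=0$, we obtain \eqref{Eq:Phi}.
\end{proof}

Take finitely many disjoint open caps in $\Sp^n$ of angular radii at most $\alpha<\pi/2$, and let $Z$ be the complement of their union. We call $\conv Z$ a \emph{sliced ball}. Its support function is $h=\cos\dist(\cdot,Z)$.

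\begin{lemma}[Sliced balls]\label{Lem:Sliced}
For a sliced ball put $\delta:=1-h$. Then, with implied constants depending only on $n$,
\[
w_1^2-w_2=\Big(\frac2n+O(\alpha^2)\Big)\int\delta,\qquad
\Phi=\big(3+O(\alpha^2)\big)\int\delta^2-3\Big(\int\delta\Big)^2.
\]
\end{lemma}

\begin{proof}
The function $h$ is Lipschitz, and it is $C^{1,1}$ away from the centers of the caps. Near a center, $|\nabla^2h|$ is at most a constant divided by the distance to it. As $n\geq2$, we get $h\in W^{2,1}$. Averaging over small rotations, we see that Lemma~\ref{Lem:Int} remains valid for $h$. Since $h^2+|\nabla h|^2=1$, we have $2A\nabla h=\nabla(h^2+|\nabla h|^2)=0$ almost everywhere, so $\cD=0$. It remains to insert $u=\int\delta-\delta$ and $|\nabla u|^2=2\delta-\delta^2$, and to note that $0\leq\delta\leq\alpha^2/2$.
\end{proof}

Let $X_t$, $0\leq t\leq1$, be a standard Brownian motion in $\R^{n+1}$ starting at the origin. Put $\mu:=\E|X_1|$, so that
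\begin{equation}\label{Eq:Mom}
\E|X_1|^{-1}=\mu/n,\qquad\E|X_1|^3=(n+2)\mu.
\end{equation}
For a function $f$ on $\R^{n+1}$ write $f_t(\xi):=\E f(\xi+X_{1-t})$. Given a smooth $u$ on $\Sp^n$ with $\int u=0$, we set
\[
v_t:=Du_t(X_t),\qquad a_t:=\int_0^tv_s\,ds.
\]
Then $v_t$ is a bounded martingale and $u_t(X_t)=\int_0^t\langle v_s,dX_s\rangle$. The Clark--Ocone formula \cite[Section 1.3]{Nu} and the It\^o isometry give the standard covariance identity
\begin{equation}\label{Eq:Cov}
\E\big[u_t(X_t)\,G(X_t)\big]=\E\langle DG(X_t),a_t\rangle,\qquad0<t\leq1.
\end{equation}
It holds for every $G$ that is smooth off the origin and for which $|G|+|\xi||DG|$ is bounded by a polynomial. Indeed, $DG(X_t)$ is then square integrable because $n+1\geq3$.

We denote by $b(\xi):=|\xi|$ the support function of the unit ball.

\begin{lemma}[Heat flow of homogeneous functions]\label{Lem:Heat}
Let $0\leq t<1$ and $\rho>0$.
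\begin{enumerate}
\item If $u(\rho\theta)=\rho Y(\theta)$, where $Y$ is a spherical harmonic of degree $l\geq1$, then $u_t(\rho\theta)=\Psi_t(\rho)Y(\theta)$, where $\Psi_t$ does not depend on the choice of $Y$ and
\[
0\leq\Psi_t(\rho)\leq\rho,\qquad\rho\Psi_t'(\rho)\geq\Psi_t(\rho).
\]
Moreover, $\Psi_t(\rho)<\rho$ for $l\geq2$, and $\Psi_t(\rho)\to0$ as $l\to\infty$.
\item $Db_t(\xi)=g_t(|\xi|)\,\xi$, where $g_t>0$ and $g_t'\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Funk--Hecke and Rodrigues formulas, for $s>0$ the integral of $e^{s\langle\theta,\cdot\rangle}Y$ equals $c_l(s)Y(\theta)$, where $0<c_l(s)\leq c_0(s)$ and $c_l(s)\to0$ as $l\to\infty$. So convolution with a Gaussian takes a positive radial multiple of $Y$ to a positive radial multiple of $Y$. This gives the form of $u_t$, the positivity of $\Psi_t$ and, by dominated convergence, its limit.

Put $\tau=1-t$. We have $\Delta u=(n-l(l+n-1))\rho^{-1}Y$, so the same remark and the heat equation give $\partial_\tau\Psi\leq0$, with strict inequality for $l\geq2$. Finally, the homogeneity of $u$ gives $\rho\Psi'+2\tau\partial_\tau\Psi=\Psi$.

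(2) The field $Db=\xi/|\xi|$ is a positive mixture of the fields $\xi e^{-s|\xi|^2}$, $s>0$. Convolution with a Gaussian takes each of them to a positive multiple of a field of the same form.
\end{proof}

\section{Proof of the reverse quermassintegral inequality (Theorem~\ref{Thm:A})}\label{Sec:A}

Since $\Phi$ is homogeneous, we may assume that $w_1=1$, so that $h=b+u$. The link between quermassintegrals and Gaussian variables is classical, see \cite{Vi}, and the formula for the third moment used below is of the kind studied in \cite{NP}. Define the quadratic form
\[
T(u):=\E\,D^2b(X_1)(a_1,a_1)\geq0.
\]

\begin{lemma}[Completing the square]\label{Lem:Square}
For smooth $K$ with $w_1=1$,
\begin{equation}\label{Eq:Square}
\frac\mu3\,\Phi(K)=\E\,D^2h(X_1)(v_1-a_1,v_1-a_1)+\mu\|u\|^2-T(u).
\end{equation}
\end{lemma}

\begin{proof}
We expand the first term on the right. The length and the direction of $X_1$ are independent, so \eqref{Eq:Mom} gives
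\begin{equation}\label{Eq:S1}
\E\,D^2h(X_1)(v_1,v_1)=\frac\mu n\cD.
\end{equation}
Next, $D^2u\,Du=D(|Du|^2/2)$ and $D^2b\,Du=D(u/b)$. Apply \eqref{Eq:Cov} with $t=1$ to the function $G=|Du|^2/2+u/b$, which is homogeneous of degree zero. We get
\begin{equation}\label{Eq:S2}
\E\,D^2h(X_1)(v_1,a_1)=\mu\int\Big(\frac{u^3}2+\frac{u|\nabla u|^2}2+u^2\Big).
\end{equation}
Finally, by It\^o's formula and by \eqref{Eq:Cov} with $G=|Du_t|^2$,
\[
\E\,u(X_1)^3=3\int_0^1\E\big[u_t(X_t)|v_t|^2\big]dt=6\int_0^1\E\,D^2u_t(X_t)(v_t,a_t)\,dt.
\]
The matrix $D^2u_t(X_t)$ is the conditional expectation of $D^2u(X_1)$ given the path up to time $t$, so it may be replaced by $D^2u(X_1)$. As $da_t/dt=v_t$, the right-hand side equals $3\,\E\,D^2u(X_1)(a_1,a_1)$. Hence
\begin{equation}\label{Eq:S3}
\E\,D^2h(X_1)(a_1,a_1)=\frac{(n+2)\mu}3\int u^3+T(u).
\end{equation}
Adding \eqref{Eq:S1} and \eqref{Eq:S3} and subtracting twice \eqref{Eq:S2}, we obtain
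\[
\mu\Big(\frac1n\cD-2\int u^2-\int u|\nabla u|^2+\frac{n-1}3\int u^3\Big)+T(u).
\]
By \eqref{Eq:Phi} this is $\mu\Phi/3-\mu\|u\|^2+T(u)$.
\end{proof}

The first term on the right of \eqref{Eq:Square} is non-negative because $h$ is convex. The next lemma shows that the rest is non-negative as well. Let $u^{(l)}$ be the component of $u$ in the spherical harmonics of degree $l$.

\begin{lemma}[The remainder]\label{Lem:T}
There are numbers $t_l\in[0,1]$ such that $T(u)=\mu\sum_{l\geq1}t_l\|u^{(l)}\|^2$ for all smooth $u$ with $\int u=0$. Moreover, $t_l<1$ for $l\geq2$, and $t_l\to0$ as $l\to\infty$.
\end{lemma}

\begin{proof}
The form $T$ is rotation invariant and continuous in the $C^1$-norm. By Schur's lemma it has the stated expansion with some $t_l\geq0$. To estimate $t_l$, let $u=\rho Y$ be as in Lemma~\ref{Lem:Heat}, with $\|Y\|=1$. As in the previous proof,
\[
T(u)=2\int_0^1\E\big\langle D^2b_t\,Du_t(X_t),\,a_t\big\rangle dt.
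\]
Since $D^2b_t=g_tI+\rho g_t'\,\theta\otimes\theta$, we have
\begin{equation}\label{Eq:Split}
D^2b_t\,Du_t=D(g_tu_t)+g_t'\,(\rho\Psi_t'-\Psi_t)\,Y(\theta)\,\theta.
\end{equation}
By \eqref{Eq:Cov}, the first summand contributes $\E[(g_t\Psi_t^2)(|X_t|)]$ to the integrand.

We claim that the second summand contributes a non-positive amount. Let $0<s<t$. Given $X_t=\rho\theta$, the point $X_s$ is Gaussian with mean $(s/t)\rho\theta$ and covariance $(s-s^2/t)I$. Therefore
\[
\E\big[\langle v_s,\theta\rangle\mid X_t=\rho\theta\big]=\big\langle Du_{s^2/t}(s\rho\theta/t),\theta\big\rangle=\Psi_{s^2/t}'(s\rho/t)\,Y(\theta).
\]
By Lemma~\ref{Lem:Heat} this is a non-negative multiple of $Y(\theta)$, while $g_t'(\rho\Psi_t'-\Psi_t)\leq0$. The claim follows, and so
\begin{equation}\label{Eq:tl}
\mu t_l\leq2\int_0^1\E\big[(g_t\Psi_t^2)(|X_t|)\big]dt.
\end{equation}
Now use $0\leq\Psi_t\leq\rho$. Gaussian integration by parts and \eqref{Eq:Mom} give
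\[
\E\big[g_t(|X_t|)|X_t|^2\big]=\E\langle X_t,Db_t(X_t)\rangle=t\,\E\,\Delta b_t(X_t)=t\,\E\,\Delta b(X_1)=t\mu.
\]
Hence $t_l\leq1$, with strict inequality for $l\geq2$. By dominated convergence in \eqref{Eq:tl}, $t_l\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
For smooth $K$ with $w_1=1$, Lemmas~\ref{Lem:Square} and~\ref{Lem:T} give
\begin{equation}\label{Eq:Quant}
\Phi(K)\geq3\sum_{l\geq2}(1-t_l)\|u^{(l)}\|^2.
\end{equation}
Both sides are continuous in the Hausdorff metric, so \eqref{Eq:Quant} holds for all $K$ with $w_1=1$. This proves \eqref{Eq:Main}. If $\Phi(K)=0$, then $u$ is linear and $K$ is a ball. Conversely, $\Phi$ vanishes on balls. For a sliced ball, Lemma~\ref{Lem:Sliced} gives $\Phi/(w_1^2-w_2)=O(\alpha^2)$. Letting $\alpha\to0$, we see that the constant is optimal.
\end{proof}

\section{Proof of the expansion near the ball (Theorem~\ref{Thm:B})}\label{Sec:B}

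In this section $n=2$ and $\eta:=1-x$, so that $y-6x+5=\Phi/w_1^3$. Since $2\rho^2-\rho^4\leq1$, we have $\Theta\leq1$. We will use the following integrals. If $\delta$ is half the squared distance to the boundary of a planar disc of radius $\rho$, then
\begin{equation}\label{Eq:Disc}
\int_{\rm disc}\delta\,d\xi=\frac{\pi\rho^4}{12},\qquad\int_{\rm disc}\delta^2\,d\xi=\frac{\pi\rho^6}{60}.
\end{equation}

\begin{lemma}[The upper bound]\label{Lem:Upper}
$m(x)\leq6x-5+(c_*+o(1))\eta^2$.
\end{lemma}

\begin{proof}
Fix a packing as in \eqref{Eq:Theta} and put $m_j:=L^{-2}\sum\pi\rho_i^j$. For small $\varepsilon$, cover all but $o(1)$ of the sphere by disjoint, nearly isometric copies of the square scaled by $\varepsilon$. This can be done by placing a square grid in each of many small coordinate patches. In each copy choose disjoint caps of radii $(1-o(1))\varepsilon\rho_i$ according to the packing. For the resulting sliced ball, Lemma~\ref{Lem:Sliced} and \eqref{Eq:Disc} give
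\[
\eta=(1+o(1))\frac{\varepsilon^2m_4}{12},\qquad
\frac{y-6x+5}{\eta^2}\to\frac{36\,m_6}{5\,m_4^2}-3.
\]
Every small value of $\eta$ is attained exactly if we choose $\varepsilon$ suitably and then shrink all caps by a common factor $1-o(1)$. Finally, $m_4^2/m_6\geq2m_4-m_6$, and the latter can be taken arbitrarily close to $\Theta$.
\end{proof}

For the lower bound we magnify a nearly extremal body around a random normal direction. The next lemma identifies the possible limits. The identity \eqref{Eq:Ent} in its proof is an adaptation of the entropy of Jin and Kohn \cite{JK}, and the conclusion is akin to the description of zero-energy states in \cite{JOP}.

\begin{lemma}[Limits are disc packings]\label{Lem:Rigid}
Let $f_k$ be smooth convex functions on $\R^2$ that converge locally uniformly to $f$. Put $U_k=f_k-|\xi|^2/2$ and $U=f-|\xi|^2/2$, and suppose that $D^2f_k\,DU_k\to0$ in $L^1_{\rm loc}$. Then there are a constant $z$ and a non-empty closed set $Z$ such that
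\[
U=z-\delta,\qquad\text{where }\ \delta:=\tfrac12\dist(\cdot,Z)^2=\tfrac12|DU|^2\ \text{ a.e.}
\]
If $\conv Z=\R^2$, then every component of $\R^2\setminus Z$ is an open disc.
\end{lemma}

\begin{proof}
By convexity, $DU_k\to DU$ almost everywhere and locally boundedly. Since $D(U_k+|DU_k|^2/2)=D^2f_k\,DU_k$, the function $U+|DU|^2/2$ equals a constant $z$ almost everywhere. At any point where this holds, the tangent plane to $f$ is $z+\langle p,\cdot\rangle-|p|^2/2$, where $p$ is the gradient of $f$ there. Let $Z$ be the closure of the set of these gradients. As $f$ is the supremum of these planes, $U=z-\delta$. Moreover, the subdifferential $\partial f(\xi)$ is the convex hull of the points of $Z$ nearest to $\xi$.

In any orthonormal coordinates,
\[
\partial_1(\partial_1U_k)^3-\partial_2(\partial_2U_k)^3+3(\partial_1U_k)^2-3(\partial_2U_k)^2
=3\big\langle D^2f_k\,DU_k,(\partial_1U_k,-\partial_2U_k)\big\rangle.
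\]
So for every test function $\chi$,
\begin{equation}\label{Eq:Ent}
\int_{\R^2}\big((\partial_1U)^3\partial_1\chi-(\partial_2U)^3\partial_2\chi\big)=3\int_{\R^2}\big((\partial_1U)^2-(\partial_2U)^2\big)\chi.
\end{equation}

We claim that no set $\partial f(\xi)$ has a one-dimensional exposed face. Suppose otherwise. After a rigid motion of $U$, the set $\partial f(0)$ has a face $[p_-,p_+]\times\{p_0\}$ with $p_-<p_+$ and with outer normal $(0,1)$. As $t\downarrow0$, the subgradients of $f$ at $t\zeta$ accumulate on the face of $\partial f(0)$ with outer normal $\zeta$. If $\zeta_2>0$, then the first coordinate on that face is at least $p_+$ for $\zeta_1>0$, and at most $p_-$ for $\zeta_1<0$. Take
\[
\chi(\xi)=\chi_1\big(\xi_1/(\kappa t)\big)\,\chi_2(\xi_2/t).
\]
Here $\chi_1$ is an even bump function that is non-increasing on $[0,\infty)$ with $\chi_1(0)=1$, and $\chi_2\geq0$ is supported in $(0,1)$ and has integral one. Divide \eqref{Eq:Ent} by $t$ and let $t\downarrow0$. The upper limit of the first term on the left is at most $p_-^3-p_+^3<0$. The second term is $O(\kappa)$, and the right-hand side tends to zero. For small $\kappa$ this is a contradiction.

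The points of $Z$ nearest to $\xi$ form a closed subset of a circle. By the claim, this subset is a single point or the whole circle. If $\conv Z=\R^2$, then $f$ grows faster than every linear function, so every $p\in\R^2$ lies in some $\partial f(\xi)$. If $p\notin Z$, this subdifferential must be a disc whose boundary lies in $Z$ and whose interior contains $p$ and misses $Z$.
\end{proof}

\begin{lemma}[The lower bound]\label{Lem:Lower}
Let $K_k$ be smooth bodies with $w_1=1$, $0<\eta\to0$ and $\Phi\leq C\eta^2$. Then $\liminf\Phi/\eta^2\geq c_*$.
\end{lemma}

\begin{proof}
We omit the index $k$ where possible, and $C$ denotes constants independent of $k$. Pass to a subsequence along which $\Phi/\eta^2$ converges.

\emph{Step 1: a priori bounds.} Translate $K$ so that $u^{(1)}=0$. By \eqref{Eq:Quant} and Lemma~\ref{Lem:T}, $\|u\|\leq C\eta$. So $K$ tends to the unit ball and, by convexity, $u$ and $\nabla u$ tend to zero uniformly. Write $v_1=(v_1-a_1)+a_1$ in \eqref{Eq:S1} and use \eqref{Eq:Square} and \eqref{Eq:S3}. This gives $\cD\leq C\eta^2$. Since $|A\nabla h|^2\leq\tr A\cdot A(\nabla h,\nabla h)$ and $\int\tr A=2$, we get
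\begin{equation}\label{Eq:L1}
\int|A\nabla u|\leq C\eta.
\end{equation}
By \eqref{Eq:Def}, $\int|\nabla u|^2=2\eta+O(\eta^2)$. The function $q=h^2+|\nabla h|^2$ therefore has mean $1+O(\eta)$, and $\nabla q=2A\nabla u$. The Sobolev embedding $W^{1,1}(\Sp^2)\subset L^2$ gives $\|q-1\|\leq C\eta$. Hence
\begin{equation}\label{Eq:L4}
\int|\nabla u|^4\leq C\eta^2.
\end{equation}

\emph{Step 2: magnification.} Let $\varepsilon=\sqrt\eta$, and let $O$ be a uniformly distributed random rotation. Fix $l_0$ and put $u^{\rm low}=\sum_{l\leq l_0}u^{(l)}$. Define
\[
f_k(\xi):=\frac{h(O(\varepsilon\xi,1))-1}{\varepsilon^2}\quad(\xi\in\R^2),\qquad
z_k:=\frac{u^{\rm low}(O(0,0,1))}\eta.
\]
The function $f_k$ is convex, and $u^{\rm low}/\eta$ is bounded in $C^1$. Let $\theta$ be the direction of $O(\varepsilon\xi,1)$, which is uniformly distributed for each $\xi$. Let $\Pi$ denote $O^{-1}$ followed by the projection to the first two coordinates. Uniformly for bounded $\xi$,
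\[
U_k(\xi)=\frac{u(\theta)}\eta+o(1),\qquad DU_k(\xi)=\frac{\Pi\nabla u(\theta)}\varepsilon+o(1).
\]
The matrix $D^2f_k(\xi)$ is the restriction of $D^2h(O(\varepsilon\xi,1))$ to the plane $O(\R^2\times\{0\})$. The component of $\nabla u(\theta)$ orthogonal to that plane is at most $\varepsilon|\xi||\nabla u|$. Therefore
\[
|D^2f_k\,DU_k|\leq\varepsilon^{-1}|A\nabla u|(\theta)+o(1)\tr A(\theta).
\]
By \eqref{Eq:L1}, the expectation of this quantity tends to zero locally uniformly.

The convex functions $f_k$ have locally bounded expected $L^1$-norms. Hence their laws are tight for locally uniform convergence. By Skorokhod's theorem and after passing to a subsequence, we may assume that almost surely $(f_k,z_k)\to(f,z_\infty)$ and the hypothesis of Lemma~\ref{Lem:Rigid} holds. So $U-z_\infty=z'-\delta$, where $z':=z-z_\infty$ is a random constant.

Multiplying $O$ on the right by a suitable rotation through an angle $O(\varepsilon)$ preserves its law. It acts on $\xi$ as any prescribed translation, up to an error $o(1)$, and it changes $z_k$ by $o(1)$. Thus the pair $(\delta,z')$ is stationary: its law does not change when the argument of $\delta$ is translated. By \eqref{Eq:L4}, the variables $|DU_k(\xi)|^2$ are bounded in $L^2$, and hence uniformly integrable. Using this and Fatou's lemma, we find
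\begin{equation}\label{Eq:Lim}
\E\,\delta(0)=1,\qquad\E\,\delta(0)^2<\infty,\qquad
\E\big(z'-\delta(0)\big)^2\leq\liminf\frac{\|u-u^{\rm low}\|^2}{\eta^2}.
\end{equation}
If $Z$ lay in a half-plane with positive probability, then the expected average of $\delta$ over large circles would tend to infinity. But this expectation equals one. So $\conv Z=\R^2$ almost surely, and $\R^2\setminus Z$ is a disjoint union of discs.

\emph{Step 3: the packing inequality.} Let $s\geq0$ be a square integrable function of $z'$, and put $\psi=\frac25s\delta-\delta^2$. Let $\bar\psi$ be obtained by averaging $\psi$ over each disc, with $\bar\psi=0$ on $Z$. Stationarity and Fubini's theorem (the mass transport principle) give $\E\,\psi(0)=\E\,\bar\psi(0)$. By \eqref{Eq:Disc}, on a disc of radius $\rho$ we have
\[
\bar\psi=\frac{2s\rho^2-\rho^4}{60}\leq\frac{s^2}{60},
\]
and this is positive only if $\rho<\sqrt{2s}$. The discs with $\rho<\sqrt{2s}$ that meet a square of side $L$ lie in a square of side $L+4\sqrt{2s}$. By \eqref{Eq:Theta} and scaling, the integral of $\bar\psi$ over the smaller square is at most $\Theta s^2(L+4\sqrt{2s})^2/60$. Divide by $L^2$, take expectations and let $L\to\infty$. Fatou's lemma yields
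\[
\E\,\psi(0)\leq\frac\Theta{60}\,\E s^2.
\]
Put $\beta=5\Theta/12<1$ and $a=(1-\beta)/\beta$, and choose $s=5\max(z'+a,0)$. Then
\[
\E\big[2(z'+a)\delta(0)-\delta(0)^2\big]\leq\beta\,\E(z'+a)^2.
\]
Since $\E\,\delta(0)=1$, it follows that
\[
\E\big(z'-\delta(0)\big)^2\geq2a+\E\big[z'^2-\beta(z'+a)^2\big]\geq2a-\frac{\beta a^2}{1-\beta}=a=\frac{c_*}3.
\]
Together with \eqref{Eq:Quant} and \eqref{Eq:Lim}, this gives $\lim\Phi/\eta^2\geq c_*(1-\sup_{l>l_0}t_l)$. It remains to let $l_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
By Lemma~\ref{Lem:Upper}, nearly extremal bodies with $w_1=1$ satisfy $\Phi\leq C\eta^2$. They can be approximated by smooth ones, so Lemma~\ref{Lem:Lower} gives the matching lower bound.

It remains to estimate $\Theta$. The hexagonal packing of unit discs gives $\Theta\geq\pi/\sqrt{12}$, whence $c_*<4.94$. For the other bound we use a theorem of Florian \cite{Fl}: a packing of discs with radii in $[q,1]$ has density at most
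\[
F(q)=\frac{\pi q^2+2(1-q^2)\arcsin\frac q{1+q}}{2q\sqrt{2q+1}}.
\]
Extend a packing of a square periodically. Since $2\rho^2-\rho^4=1-(1-\rho^2)^2$, the quantity in \eqref{Eq:Theta} is at most $\int_0^1d(s)\,2s\,ds$, where $d(s)$ is the density of the discs with $|1-\rho^2|<s$. For $s=3/5$, $15/17$ and $63/65$, the ratios of their radii are at least $1/2$, $1/4$ and $1/8$, respectively. The corresponding values of $F$ are less than $0.916$, $0.938$ and $0.960$. Hence
\[
\Theta\leq0.916\cdot\tfrac9{25}+0.938\big(\tfrac{225}{289}-\tfrac9{25}\big)+0.960\big(\tfrac{3969}{4225}-\tfrac{225}{289}\big)+\tfrac{256}{4225}<0.938,
\]
and $c_*>4.67$.
\end{proof}

\section{Proof of the expansion near the disc (Theorem~\ref{Thm:C})}\label{Sec:C}

We will cut the rim of a thin body by vertical planes and apply the following lemma to each section. For $|\psi|\leq\pi/2$ put
\[
G(\psi):=\tfrac12\big(\cos\psi-(\tfrac\pi2-|\psi|)|\sin\psi|\big)\geq0.
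\]

\begin{lemma}[Profiles]\label{Lem:Prof}
Let a planar convex body have support function $H$ and length measure $\nu$, both parametrized by the normal angle $\psi$. Then
\[
\int_{-\pi/2}^{\pi/2}H\cos\psi\,d\psi=\frac\pi2H(0)+\int_{-\pi/2}^{\pi/2}G\,d\nu.
\]
Moreover, $1-|\sin\psi|-\frac4\pi G(\psi)\leq(1-\frac2\pi)\cos\psi$.
\end{lemma}

\begin{proof}
By approximation we may assume that $H$ is smooth. Then $H''+H=\nu$, so
\[
H(\psi)=H(0)\cos\psi+H'(0)\sin\psi+\int_0^\psi\sin(\psi-\sigma)\,d\nu(\sigma).
\]
Multiply by $\cos\psi$ and integrate. For $\psi\geq0$ the inequality is equivalent to $\tan(\psi/2)\leq2\psi/\pi$, which holds by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
A cylinder of radius $1$ and height $t$ has $V=\pi t$, $S=2\pi+2\pi t$ and $M=\pi^2+\pi t$. Letting $t\to0$, we get the upper bound for $m$.

For the lower bound, take a sequence of bodies with $8/\pi^2<x\to8/\pi^2$ and $y\to0$. We may assume that their boundaries are smooth with positive curvature. By the planar isoperimetric inequality, every limit of the rescaled bodies is a disc. Choose the third axis in the direction of minimal width, so that $K\subset\{|\xi_3|\leq\varepsilon\}$, where $2\varepsilon$ is that width. Let $P$ be the horizontal projection of $K$, and $|P|$ its area. Normalize $K$ so that $P$ has perimeter $2\pi$ and Steiner point $0$. Then $\varepsilon\to0$, $P$ tends to the unit disc, and $M\to\pi^2$. Since $K$ has a vertical chord of length $2\varepsilon$, we have $V\geq2\varepsilon|P|/3$. We have to prove that
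\begin{equation}\label{Eq:Goal}
S-\frac{2M^2}{\pi^3}\leq\Big(2-\frac4\pi\Big)V+o(\varepsilon).
\end{equation}
Indeed, $x-8/\pi^2=4\pi(S-2M^2/\pi^3)/M^2$, so \eqref{Eq:Goal} gives $\liminf y/(x-8/\pi^2)\geq6/(\pi-2)$.

\emph{Step 1: the projection.} We have $M\geq\pi^2$, so $S>2\pi$. Comparison with the circumscribed cylinder gives $S\leq2|P|+4\pi\varepsilon$. Thus $\pi-|P|\leq2\pi\varepsilon$. Let $p(\varphi)$ be the support function of $P$, and let $p_0$ be its Fourier sum of a fixed order $J$. By Hurwitz's formula for the area, $p_0\to1$ smoothly and $|p-p_0|\leq C\sqrt{\varepsilon/J}$. Also, $p_0$ is the support function of a convex domain $P_0$ with $|P|\leq|P_0|\leq\pi$ and with radius of curvature $R=p_0+p_0''=1+o(1)$.

Let $\Gamma(\varphi)$ be the point of $\partial P_0$ with outer unit normal $e(\varphi)$. We use the coordinates $(\varphi,t)\mapsto\Gamma(\varphi)+te(\varphi)$, $t\geq-1/2$. In them $\partial P$ is a graph $t=t_0(\varphi)$, with $|t_0|\leq C\sqrt{\varepsilon/J}$ and $t_0\leq p-p_0$, and
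\[
|P|=|P_0|+\int_0^{2\pi}\big(Rt_0+t_0^2/2\big)d\varphi.
\]
The function $p-p_0$ is orthogonal to $1$ and to $R$. Hence the non-negative function $p-p_0-t_0$ has integral $O(\varepsilon)$, and so $\int_0^{2\pi}(R-1)t_0\,d\varphi=o(\varepsilon)$. Therefore
\begin{equation}\label{Eq:Area}
2|P|\leq2\pi+2\int_0^{2\pi}t_0\,d\varphi+C\varepsilon/J+o(\varepsilon).
\end{equation}

\emph{Step 2: the mean width.} Let $Q_\varphi$ be the section of $K$ by the vertical half-plane with a given $\varphi$ and $t\geq-1/2$, in the coordinates $(t,\xi_3)$. Let $H_\varphi$ and $\nu_\varphi$ be its support function and length measure. Then $H_\varphi(0)=t_0(\varphi)$ and
\[
h\big(e(\varphi)\cos\psi,\sin\psi\big)\geq p_0(\varphi)\cos\psi+H_\varphi(\psi).
\]
Integrate this against $\cos\psi\,d\psi\,d\varphi$ and apply Lemma~\ref{Lem:Prof}. Since $2M^2/\pi^3\geq4M/\pi-2\pi$, we get
\begin{equation}\label{Eq:Width}
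\frac{2M^2}{\pi^3}\geq2\pi+2\int_0^{2\pi}t_0\,d\varphi+\frac4\pi\int_0^{2\pi}\!\!\int_{-\pi/2}^{\pi/2}G\,d\nu_\varphi\,d\varphi.
\end{equation}

\emph{Step 3: the rim.} Let $N=(N',N_3)$ be the outer unit normal at $\xi=(\xi',\xi_3)\in\partial K$. Then
\begin{equation}\label{Eq:Norm}
S-2|P|=\int_{\partial K}(1-|N_3|)\,dS,\qquad\langle N',\zeta-\xi'\rangle\leq2\varepsilon\quad\text{for all }\zeta\in P.
\end{equation}
Let $\Sigma:=\{|N'|\geq\varepsilon^{2/3}\}\subset\partial K$. Its complement contributes $O(\varepsilon^{4/3})$ to the integral. On $\Sigma$, the inequality in \eqref{Eq:Norm} shows that $\xi'$ and $N'/|N'|$ are both uniformly $o(1)$-close to $e(\varphi)$. Let $\psi$ be the normal angle of $Q_\varphi$ at $\xi$. Up to factors $1+o(1)$, uniformly on $\Sigma$, we then have
\[
dS=d\nu_\varphi\,d\varphi,\qquad1-|N_3|=1-|\sin\psi|,\qquad\cos\psi=\langle\xi',N'\rangle.
\]
The integrals of the last two quantities over $\Sigma$ are $O(\varepsilon)$. Combining \eqref{Eq:Area}--\eqref{Eq:Norm} with $G\geq0$ and the inequality in Lemma~\ref{Lem:Prof}, we obtain
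\begin{equation}\label{Eq:Rim}
S-\frac{2M^2}{\pi^3}\leq\Big(1-\frac2\pi\Big)\int_\Sigma\langle\xi',N'\rangle\,dS+C\varepsilon/J+o(\varepsilon).
\end{equation}

By the divergence theorem, the integral of $\langle\xi',N'\rangle$ over all of $\partial K$ is $2V$. Fix $r<1$. The part of $\partial K$ over the disc $|\xi'|\leq r$ is eventually disjoint from $\Sigma$. If $\ell(\xi')$ is the length of the vertical chord of $K$ over $\xi'$, then this part contributes
\[
-\int_{|\xi'|\leq r}\langle\xi',D\ell\rangle\,d\xi'=-\frac12\int_{|\xi'|\leq r}(r^2-|\xi'|^2)\,\Delta\ell\,d\xi'\geq0,
\]
because $\ell$ is concave. The rest of $\partial K\setminus\Sigma$ has area at most $C(1-r)+o(1)$, and on it $\langle\xi',N'\rangle\geq-2\varepsilon$ by \eqref{Eq:Norm}. So the integral in \eqref{Eq:Rim} is at most $2V+C(1-r)\varepsilon+o(\varepsilon)$. The constants $C$ do not depend on $J$ or $r$. Letting $J\to\infty$ and $r\to1$, we arrive at \eqref{Eq:Goal}.
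\end{proof}

\section{Concluding remarks}\label{Sec:Rem}

\subsection{Two consequences of Theorem~\ref{Thm:A}.}

The intrinsic volumes $V_j$ do not depend on the ambient space, and $w_j(K)=V_j(K)/V_j(B)$, where $B$ is the unit ball of $\R^{n+1}$. As $n\to\infty$ we have $V_j(B)\sim(2\pi n)^{j/2}/j!$. Applying \eqref{Eq:Main} to a fixed set in spaces of growing dimension, we obtain the dimension-free inequality
\[
V_1^3-3V_1V_2+3V_3\geq0
\]
for every compact convex set. For a rectangular box, the left-hand side is the sum of the cubes of the side lengths.

Adding a ball of radius $1/\lambda$ to a convex set does not change $u$. By Lemma~\ref{Lem:Int}, it increases $\Phi$ by $3(w_1^2-w_2)/\lambda$. Hence every $\lambda$-concave body satisfies
\[
\Phi(K)\geq\frac3\lambda\,(w_1^2-w_2).
\]
Unlike in \eqref{Eq:CDT}, equality holds here for all balls of radius at least $1/\lambda$, and only for them.

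\subsection{What remains open.}

We have not determined $m(x)$ at any interior point of its domain. Theorem~\ref{Thm:B} shows that a complete solution of Blaschke's problem must contain the solution of the packing problem \eqref{Eq:Theta}. A natural candidate for the optimal packing is the hexagonal one, with its holes filled in the Apollonian manner.

Theorem~\ref{Thm:A} concerns the first three quermassintegrals $w_1,w_2,w_3$. It is the first step of the following possible chain of inequalities.

\begin{question}
Is the sequence
\[
\frac{n+2-j}{j(j-1)}\Big(1-\frac{w_j}{w_1^j}\Big),\qquad j=2,\dots,n+1,
\]
non-increasing for every convex body in $\R^{n+1}$?
\end{question}

The last step of this chain would be a reverse isoperimetric inequality for convex bodies of given mean width in every dimension.

\end{document}
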